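\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Max--min representation of piecewise smooth functions fails in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a continuous selection of four $C^\infty$ functions on $\R^3$ that cannot be obtained, near the origin, from $C^{14}$ functions by finitely many maxima, minima, absolute values, and compositions. The four functions have distinct Taylor series, and under this condition the dimension is optimal: in the plane, every such selection is locally a max--min of $C^r$ functions for every finite $r$.
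\end{abstract}

\maketitle

A function $f$ defined near $0\in\R^n$ is \emph{piecewise smooth} \cite{Scholtes} if it is continuous and there are $C^\infty$ functions $f_1,\dots,f_m$ with
\begin{equation}\label{eq:selection}
f(p)\in\{f_1(p),\dots,f_m(p)\}
\end{equation}
for all $p$ near $0$. We say that $f$ has \emph{finite order} if $f_1,\dots,f_m$ can be chosen with pairwise distinct Taylor series at $0$. The standard nonsmooth functions are the \emph{max--min functions of class $C^r$}, i.e., those of the form
\begin{equation}\label{eq:maxmin}
\max_{i}\min_{j} f_{ij}
\end{equation}
with finitely many $f_{ij}\in C^r$. More generally, a function is \emph{abs-smooth of class $C^r$} if it is obtained from the coordinate functions by finitely many operations $h\mapsto|h|$ and $(h_1,\dots,h_l)\mapsto\varphi(h_1,\dots,h_l)$ with $\varphi\in C^r$. These are the functions that have an abs-normal form, on which the nonsmooth algorithmic differentiation and optimality theory of Griewank and Walther \cite{Griewank,GW} is built. Every max--min function is abs-smooth.

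The smooth counterpart of the Pierce--Birkhoff conjecture is the following.
\begin{problem}\label{prob}
Is every piecewise smooth function on $\R^n$, near $0$ and for every finite $r$, a max--min function of class $C^r$? Is it at least abs-smooth of class $C^r$?
\end{problem}
The answer is yes for piecewise affine functions \cite{BKS,Ovchinnikov}, and hence, by a change of coordinates, when the gradients of the $f_i$ are affinely independent. It is also yes for piecewise polynomials in two variables \cite{Mahe}, even with real exponents \cite{Delzell}. Abs-smooth functions are commonly described as a subclass of the piecewise smooth ones, e.g., in \cite{TS}, but we know of no work that determines when the subclass is proper. The closest result is the disproof of the Pierce--Birkhoff conjecture by Lai, Lim, and Ren \cite{LLR}. Their argument in dimension $30$ extends by Taylor's theorem to max--min functions of class $C^2$, and they report polynomial counterexamples down to dimension $5$.

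We show that both questions have a negative answer for every $n\ge3$, already for functions of finite order (Theorem~\ref{thm:space}). For functions of finite order and $n\le2$, both have a positive answer (Theorem~\ref{thm:plane}). Section~\ref{sec:insight} lists what is left open.

The negative result uses two techniques from \cite{LLR}: taking extended-real limits inside a max--min, and perturbing a generic point of a variety that has few equations of low degree. Placing rescaled polynomials along a convergent sequence is a known device for smooth counterexamples, as in \cite{BBCP}. The positive result follows Mah\'e's plan \cite{Mahe} of treating one variable at a time. The new difficulty there is that infinitely many cells have to be glued with finitely many functions.

\section{The surface and its odd polynomials}

Throughout, $\deg$ denotes the weighted degree with
\[
\deg t=1,\qquad \deg x=5,\qquad \deg y=12,\qquad \deg z=13 .
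\]
Set
\[
F(t,y)=ty+t^2+t^{13},\qquad \pi(t,y)=\bigl(t^5,\,y,\,F(t,y)\bigr).
\]
Then $\deg(h\circ\pi)\le\deg h$ for every $h\in\R[x,y,z]$. We call $v\in\R[t,y]$ \emph{odd} if it takes opposite values at any two distinct points of $\C^2$ with the same image under $\pi$.

Two such points have the form $(\eta s,y)$ and $(\eta^{-1}s,y)$, where $s\ne0$ and $\eta$ is a primitive fifth root of unity. Put $c=\eta+\eta^{-1}$, so that $c^2=1-c$ and $\eta^2+\eta^{-2}=-1-c$. Since
\[
F(\eta s,y)-F(\eta^{-1}s,y)=(\eta-\eta^{-1})\,s\,(y+cs-cs^{12}),
\]
the polynomial $v$ is odd if and only if, for every $\eta$ and identically in $s$,
\begin{equation}\label{eq:odd}
v(\eta s,y)+v(\eta^{-1}s,y)=0\qquad\text{when } y=cs(s^{11}-1).
\end{equation}
Define
\[
u(t,y)=t^{10}y^2+(2t^{22}+3t^{11}-1)\,y+2t^{34}+t^{23}-t^{12}-2t ,
\]
a polynomial of degree $34$.

\begin{lemma}\label{lem:odd}
The odd polynomials of degree at most $34$ are exactly the constant multiples of $u$.
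\end{lemma}
\begin{proof}
For $v=u$ and $\sigma=s^{11}$, the left side of \eqref{eq:odd} is $s$ times
\[
2(1-c)\sigma(\sigma-1)^2+(\sigma-1)\bigl(-2\sigma^2+3(1-c)\sigma-2c\bigr)+2c(\sigma^3-1)-(1+c)\sigma(\sigma-1),
\]
which expands to zero. So $u$ is odd.

Let $v$ be odd with $\deg v\le34$. After subtracting a multiple of $u$, we may assume that the monomial $y$ does not occur in $v$. The coefficients of $s^0$ and $s^1$ in \eqref{eq:odd} then show that $1$ and $t$ do not occur either. Every monomial $t^my^i$ of $v$ therefore has $m+i=e+11k$ with $2\le e\le12$ and $k\ge0$. Its degree is $e+11(i+k)\le34$, so $i+k\le2$. Hence
\[
v=\sum_{e=2}^{12}t^e\,C_e(y/t,\,t^{11})
\]
with polynomials $C_e$ of ordinary degree at most two. The $e$th summand contributes to \eqref{eq:odd} only powers of $s$ with exponent congruent to $e$ modulo $11$. So each summand is odd.

Let $\zeta\ne1$ be a fifth root of unity and $t\ne0$. Then $\pi(t,y)=\pi(\zeta t,y)$ if and only if $(Y,T)=(y/t,t^{11})$ lies on the line
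\[
L_\zeta:\quad Y+(1+\zeta)+(1+\zeta+\zeta^2)T=0 .
\]
For $\zeta'\ne\zeta$, the lines $L_\zeta$ and $L_{\zeta'}$ meet in a single point, where $T=-1/(1+\zeta+\zeta')\ne0$. This point comes from three distinct points $(t,y)$, $(\zeta t,y)$, $(\zeta't,y)$ with the same image. The values of an odd polynomial at these are pairwise opposite, and so are zero. Thus $C_e$ has three distinct zeros on each of the four lines $L_\zeta$. It vanishes on all four lines, and $C_e=0$.
\end{proof}

Let $\omega=e^{2\pi i/5}$ and $F_j=F(\omega^jt,y)$ for $j=0,\dots,4$. Set
\begin{equation}\label{eq:Pg}
P=\prod_{j}(z-F_j),\qquad
g=\sum_{j}u(\omega^jt,y)^2\prod_{k\ne j}\frac{z-F_k}{F_j-F_k}.
\end{equation}

\begin{lemma}\label{lem:Pg}
With $x=t^5$, both $P$ and $g$ belong to $\R[x,y,z]$. They satisfy $\deg P=65$, $\deg g\le68$, $P\circ\pi=0$, and $g\circ\pi=u^2$.
\end{lemma}
\begin{proof}
Both expressions are invariant under $t\mapsto\omega t$ and under conjugation of coefficients. The degree bounds and the two identities can be read off from \eqref{eq:Pg}, since each $F_j-F_k$ has degree exactly $13$. It remains to see that $g$ has no poles.

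For $j\ne k$ we have
\[
F_j-F_k=(\omega^j-\omega^k)\,t\,\Delta_{jk},\qquad \Delta_{jk}=y+(\omega^j+\omega^k)t+(\omega^{2j}+\omega^{j+k}+\omega^{2k})t^{12}.
\]
The ten polynomials $\Delta_{jk}$ are irreducible and pairwise nonproportional. Only the $j$th and $k$th terms of $g$ can have a pole along $\Delta_{jk}=0$. These poles are at most simple, and they cancel because $u(\omega^jt,y)^2=u(\omega^kt,y)^2$ there. Along $t=0$, a pole of $g$ would have order at most four. By invariance its order would be divisible by five, so there is none.
\end{proof}

\begin{lemma}[Contact lemma]\label{lem:contact}
Let $h\in\R[x,y,z]$ with $\deg h\le68$. Then either $h\circ\pi$ has finitely many zeros on the curve $u=0$, or $h\circ\pi$ is a constant multiple of $u^2$.
\end{lemma}
\begin{proof}
As a quadratic in $y$, the polynomial $u$ has coprime coefficients and discriminant
\[
-4t^{44}+8t^{33}+9t^{22}+2t^{11}+1 .
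\]
This is not a square in $\R(t)$, so $u$ is irreducible in $\R[t,y]$. If $h\circ\pi$ and $u$ have infinitely many common zeros, it follows that $h\circ\pi=uv$ with $\deg v\le34$.

At the two points in \eqref{eq:odd}, $h\circ\pi$ takes equal values and $u$ takes opposite values. The latter are not identically zero, as
\[
u\bigl(\eta s,\,cs(s^{11}-1)\bigr)=(\eta^{-1}-\eta)s+O(s^2).
\]
Hence $v$ is odd, and Lemma~\ref{lem:odd} applies.
\end{proof}

\section{The three-dimensional function}

We have $u(1,0)=0$ and $\partial_yu(1,0)=4$. Put $q_0=\pi(1,0)=(1,0,2)$, and near $q_0$ set
\[
U(x,y,z)=u(x^{1/5},y).
\]
At $q_0$, with $t=1$, the factors $z-F_j$ with $j\ne0$ are nonzero. So $P$ is a unit times $z-F(x^{1/5},y)$ near $q_0$, and $g-U^2$ vanishes where $P$ does. Choose a small open ball $D$ of radius $\epsilon$ about $q_0$ and a constant $K$ with
\begin{equation}\label{eq:local}
|g-U^2|\le K|P|\quad\text{on }\overline D .
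\end{equation}
Let $b(q)=\epsilon^2-|q-q_0|^2$, so that $D=\{b>0\}$.

Now put $\rho_k=2^{-k^2}$, $p_k=(2^{-k},0,0)$, and
\[
A_k(x,y,z)=p_k+(\rho_k^{50}x,\ \rho_k^{120}y,\ \rho_k^{131}z).
\]
Let $\chi$ be a $C^\infty$ function that equals $1$ near $0$ and is supported in $\{|p|<1/4\}$. The functions $\chi_k(p)=\chi(2^k(p-p_k))$ have disjoint supports. From now on $k$ is so large that $\chi_k=1$ on $A_k(\overline D)$ and $K\rho_k^{30}\le1$. Define
\begin{align*}
\mathbf P&=z^5+\sum_k\chi_k\cdot\bigl(\rho_k^{655}\,P\circ A_k^{-1}-z^5\bigr),\\
\mathbf G&=\sum_k\chi_k\cdot\bigl(\rho_k^{685}\,g\circ A_k^{-1}\bigr),\\
\mathbf B&=-z^2+\sum_k\chi_k\cdot\bigl(\rho_k^{262}\,b\circ A_k^{-1}+z^2\bigr).
\end{align*}
Finally, let $W=\bigcup_kA_k(D\cap\{U>0\})$ and
\begin{equation}\label{eq:f}
f=\begin{cases}
\max\bigl(0,\min(\mathbf B,\ \mathbf G+\mathbf P,\ \mathbf G-\mathbf P)\bigr)&\text{on }W,\\[1mm]
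0&\text{elsewhere}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:f}
The function $f$ is piecewise smooth of finite order. For every $q\in D$ with $P(q)=0$,
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\rho_k^{-685}f(A_kq)=\max\bigl(U(q),0\bigr)^2 .
\end{equation}
\end{proposition}
\begin{proof}
Composing with $A_k^{-1}$ divides the coefficient of a monomial $x^iy^jz^l$ of degree $d$ by $\rho_k^{10d+l}$. All monomials of $P-z^5$ and of $g$ have $l\le4$. So the exponent $10d+l$ is at most $654$ for $P-z^5$ and at most $684$ for $g$. For $b+z^2$ it is at most $240$. Each bracket above is therefore a polynomial in $p-p_k$ of bounded degree with coefficients $O(\rho_k)$.

The $k$th term of each series thus has $C^r$ norm $O(2^{kr}\rho_k)$ for every $r$, and it vanishes near $0$. Hence $0$, $\mathbf B$, $\mathbf G+\mathbf P$, $\mathbf G-\mathbf P$ are $C^\infty$, with Taylor series $0$, $-z^2$, $z^5$, $-z^5$ at the origin.

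For continuity it suffices that the minimum in \eqref{eq:f} be nonpositive on $\partial W$. It is zero at the origin. Any other point of $\partial W$ is $A_kq$ with $q\in\overline D$ and either $b(q)=0$ or $U(q)=0$. For all $q\in\overline D$, the minimum at $A_kq$ equals
\[
\min\bigl(\rho_k^{262}b(q),\ \rho_k^{685}g(q)-\rho_k^{655}|P(q)|\bigr).
\]
By \eqref{eq:local} this is nonpositive in both cases. If $q\in D$ and $P(q)=0$, it equals $\rho_k^{685}U(q)^2$ for large $k$, which gives \eqref{eq:limit}.
\end{proof}

\section{A property of abs-smooth functions}

A \emph{lattice polynomial} is a function \eqref{eq:maxmin} in which all $f_{ij}$ are real polynomials. By a theorem of Henriksen and Isbell \cite{HI}, the lattice polynomials in any number of variables form a ring closed under $\max$ and $\min$.

\begin{lemma}\label{lem:taylor}
Let $h$ be abs-smooth of class $C^{14}$ near $0$. Then there are a lattice polynomial $L(\theta,v)$ and a bounded map $p\mapsto\theta(p)\in\R^N$ such that
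\[
h(p+v)=L(\theta(p),v)+O(|v|^{14})
\]
uniformly for $p$ and $v$ near $0$.
\end{lemma}
\begin{proof}
The statement holds for the coordinate functions and passes from $h$ to $|h|$. Suppose that it holds for abs-smooth functions $h_1,\dots,h_l$, and let $h=\varphi(h_1,\dots,h_l)$. The $h_i$ are Lipschitz near $0$. So replacing $\varphi$ by its Taylor polynomial of order $13$ at $(h_1(p),\dots,h_l(p))$ changes $h(p+v)$ by $O(|v|^{14})$. The coefficients of this polynomial are bounded, and we append them to $\theta$. Replacing each $h_i(p+v)$ by its lattice polynomial costs another $O(|v|^{14})$. The result is a lattice polynomial by \cite{HI}.
\end{proof}

\begin{lemma}[Signs of rescaled limits]\label{lem:signs}
Let $h$ be abs-smooth of class $C^{14}$ near $0\in\R^3$. Suppose that $\rho_k^{-685}\,h\circ A_k$ converges pointwise on a set $E\subseteq\R^3$. Then the sign of the limit is determined on $E$ by the signs of finitely many polynomials of degree at most $68$.
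\end{lemma}
\begin{proof}
Let $\mathbb V$ be the space of polynomials in $\R[x,y,z]$ of degree at most $68$. Apply Lemma~\ref{lem:taylor} with $p=p_k$ and $v=A_kq-p_k$. For fixed $q$ the error is $O(\rho_k^{700})$, and every monomial in $v$ of degree at least $69$ is $O(\rho_k^{690})$. As $\theta$ is bounded, these monomials may be dropped. We get $h_{ij,k}\in\mathbb V$, with $i$ and $j$ in ranges independent of $k$, such that
\begin{equation}\label{eq:rescaled}
\rho_k^{-685}h(A_kq)=\max_i\min_jh_{ij,k}(q)+o(1)\qquad\text{for every }q .
\end{equation}

We claim that every sequence $w_k$ in a subspace of $\mathbb V$ has a subsequence that converges pointwise in $[-\infty,\infty]$, with the sign of the limit determined by the signs of finitely many elements of $\mathbb V$. This is clear if the sequence is bounded. Otherwise, fix an inner product and pass to a subsequence with $\|w_k\|\to\infty$ and $w_k/\|w_k\|\to w$. Then
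\[
w_k=\lambda_kw+w_k',\qquad \lambda_k\to+\infty,\qquad w_k'\perp w,\qquad \|w_k'\|=o(\lambda_k).
\]
Where $w\ne0$, the limit is infinite and has the sign of $w$. Where $w=0$, we have $w_k=w_k'$. The claim follows by induction on the dimension of the subspace.

Apply the claim to each $h_{ij,k}$ in turn. Limits in $[-\infty,\infty]$ and signs both commute with finite maxima and minima, so \eqref{eq:rescaled} gives the lemma.
\end{proof}

\section{The two sides of the curve}

\begin{proposition}\label{prop:sides}
Let $h_1,\dots,h_N\in\R[x,y,z]$ have degree at most $68$. Then there are $q_+,q_-\in D\cap\{P=0\}$ at which each $h_i$ has the same sign, while $U(q_+)>0>U(q_-)$.
\end{proposition}
\begin{proof}
Near $(1,0)$, the curve $u=0$ is a real arc that $\pi$ maps into $D$ and on which $\partial_yu>0$. By Lemma~\ref{lem:contact}, this arc contains a point $(t_0,y_0)$ such that each $h_i\circ\pi$ is either nonzero there or a constant multiple of $u^2$. Take $q_\pm=\pi(t_0,y_0\pm\delta)$ with $\delta>0$ small.
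\end{proof}

\begin{theorem}[The three-dimensional obstruction]\label{thm:space}
The function $f$ in \eqref{eq:f} is piecewise smooth of finite order. It is not abs-smooth of class $C^{14}$, and in particular not a max--min function of class $C^{14}$, on any neighborhood of $0$. The same holds when $f$ is regarded as a function on $\R^n$ with $n>3$.
\end{theorem}
\begin{proof}
If $f$ were abs-smooth of class $C^{14}$, then by \eqref{eq:limit} and Lemma~\ref{lem:signs} the signs of finitely many polynomials of degree at most $68$ would decide whether $U>0$ on $D\cap\{P=0\}$. This contradicts Proposition~\ref{prop:sides}. For $n>3$, restrict to $\R^3$.
\end{proof}

\section{The steep segments}

We turn to the positive result, beginning with one variable. In this section $r\ge1$ is an integer, $I$ is a compact interval, and
\[
h=\Psi\circ a,
\]
where $a:I\to\R^k$ is $C^\infty$ and $\Psi:\R^k\to[0,\infty)$ is semialgebraic and Lipschitz. The set $\{h>0\}$ may have infinitely many components. We show that, as seen from any one point, only boundedly many of them rise steeply.

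We use the following theorem of Kurdyka and Parusi\'nski \cite{KP}. For each $l$ there is a constant $\kappa_l$ with this property: every semialgebraic family of subsets of $\R^l$ is a finite union of semialgebraic families in which any two points $p,p'$ of a member are joined, inside that member, by a path of length at most $\kappa_l|p-p'|$.

\begin{lemma}[Counting lemma]\label{lem:count}
There are constants $M,N>0$ such that the following holds for every $y_*\in I$. Consider segments in $I$ with pairwise disjoint interiors and with endpoints $b_i\ne y_i$, in either order, satisfying
\[
h(b_i)=0,\qquad h(y_i)\ge M\,|y_i-b_i|\,\max\bigl(|y_i-y_*|,|b_i-y_*|\bigr)^r .
\]
Then there are at most $N$ of them.
\end{lemma}
\begin{proof}
We may assume that $\Psi$ is $1$-Lipschitz and that the family is finite. At most one segment has $y_*$ in its interior. By symmetry it is enough to count those to the right of $y_*$.

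Let $T$ be the Taylor polynomial of order $r$ of $a$ at $y_*$, and let $\Lambda=M/(r+1)$. Using the coordinate $\tau=(y-y_*)^{r+1}\ge0$, put
\[
w(\tau)=\frac{a(y)-T(y)}{\Lambda},\qquad G(\tau,w)=\frac{\Psi(T(y)+\Lambda w)}{\Lambda}.
\]
The function $G$ is continuous and $1$-Lipschitz in $w$. As $y_*$ varies, it stays in one semialgebraic family, parametrized by the Taylor coefficients. Let $\kappa=3\kappa_{k+1}$ and fix $\varepsilon>0$ with $2\varepsilon(5+6\kappa)<1$. Since $(a-T)'=O(|y-y_*|^r)$ uniformly, we can choose $M$, independently of $y_*$, so that $w(\tau)$ is $\varepsilon$-Lipschitz. Let $\beta_i$ and $\tau_i$ be the new coordinates of $b_i$ and $y_i$, and let $\ell_i=|\tau_i-\beta_i|$. The hypothesis gives
\begin{equation}\label{eq:steep}
G(\beta_i,w(\beta_i))=0,\qquad G(\tau_i,w(\tau_i))\ge\ell_i .
\end{equation}

Let $\Gamma$ be the set of points $(\tau,w,\xi)$ such that $\tau>0$, $\xi=G(\tau,w)$, $G$ is $C^1$ near $(\tau,w)$, and $|\partial_\tau G(\tau,w)|>1/2$. By the implicit function theorem, $\Gamma$ is locally the graph of a $3$-Lipschitz function $\tau=\phi(w,\xi)$. Cell decomposition splits $\Gamma$ into graphs of continuous functions of $(w,\xi)$, and we apply \cite{KP} to their domains. It follows that $\Gamma$ is a union of at most $N_1$ graphs of $\kappa$-Lipschitz functions, with $N_1$ independent of $y_*$.

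For each $i$, choose $w_i$ within $\varepsilon\ell_i$ of $w(\beta_i)$ such that $G$ is $C^1$ near $(\tau,w_i)$ for all but finitely many $\tau>0$. A generic $w_i$ will do. By \eqref{eq:steep}, the function $G(\cdot,w_i)$ is less than $\ell_i/8$ at $\beta_i$ and greater than $3\ell_i/4$ at $\tau_i$. Following it from $\beta_i$ until it first reaches $3\ell_i/4$, we find a point
\[
(\tau_i',w_i,\xi_i)\in\Gamma,\qquad |\tau_i'-\beta_i|\le\ell_i,\qquad 0\le\xi_i\le\ell_i .
\]

Consider the indices whose points lie on one given graph, and among them let $j$ have the least $\ell_j$. For each of these indices $i$,
\[
|\beta_i-\beta_j|\le2\ell_i+\kappa\bigl(\varepsilon|\beta_i-\beta_j|+3\ell_i\bigr),
\]
and so $|\tau_i-\beta_j|\le(5+6\kappa)\ell_i<\ell_i/(2\varepsilon)$. By \eqref{eq:steep}, the set
\[
\bigl\{\tau\ge0:\ G(\tau,w(\beta_j))>\varepsilon|\tau-\beta_j|\bigr\}
\]
then contains $\tau_i$ but not $\beta_i$. This set belongs to a fixed semialgebraic family, so it has at most $N_2$ boundary points. Each of the segments under consideration contains a boundary point, and each point lies in at most two segments. Hence there are at most $2N_1N_2$ segments to the right of $y_*$.
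\end{proof}

\begin{lemma}\label{lem:line}
Suppose that $h$ vanishes at the endpoints of $I$, and that $\{h>0\}$ is the disjoint union of open sets $Y^+$ and $Y^-$. Then there is a max--min function $\psi$ of class $C^r$ with $\psi\ge h$ on $Y^+$ and $\psi\le0$ on $Y^-$.
\end{lemma}
\begin{proof}
Let $d(y)=\dist(y,\{h=0\})$ and $M'=3^rM$. Call $y\in Y^+$ \emph{steep} if $h(y)>M'd(y)^{r+1}$. Define
\[
\psi_0(y)=M'\Bigl(\frac{2(y-b)(b'-y)}{b'-b}\Bigr)^{r+1}
\]
on each component $(b,b')$ of $Y^+$, and $\psi_0=0$ elsewhere. The piece on $(b,b')$, extended by zero, has $C^r$ norm $O(b'-b)$, so $\psi_0\in C^r$. Also $\psi_0\ge h$ at the points of $Y^+$ that are not steep.

For steep $y$, define $\delta(y)>d(y)$ by
\[
h(y)=M'\delta(y)^rd(y).
\]
These numbers are bounded because $h$ is Lipschitz. Cut each component of $Y^+$ into two halves, both containing the midpoint. Let $H$ be a half that contains a steep point, and let $b$ be its endpoint at which $h$ vanishes. Let $\delta_H$ be the supremum of $\delta(y)$ over the steep points of $H$, and let $e_H$ be the smaller of $\delta_H$ and the length of $H$. Write $\lambda=\pm(y-b)$, with the sign that makes $\lambda$ positive on $H$. Fix a smooth $\chi\ge0$ that equals $1$ on $[0,1]$ and is supported in $(-2,2)$, and put
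\[
\psi_H=M'\delta_H^r\,\lambda\,\chi(\lambda/\delta_H),\qquad
\widetilde\psi_H=M'\delta_H^r\,(2e_H-\lambda)\,\chi(\lambda/\delta_H).
\]
At a steep point of $H$ we have $\lambda=d(y)\le e_H$, so $\min(\psi_H,\widetilde\psi_H)\ge h$ there. Outside the component containing $H$, this minimum is nonpositive. Both functions have $C^r$ norm $O(\delta_H)$ and are supported in $J_H=(b-2\delta_H,b+2\delta_H)$.

If $y_*\in I\cap J_H$, then some steep $y\in H$ has $|b-y_*|<2\delta(y)$, and hence $|y-y_*|<3\delta(y)$. The segment from $b$ to $y$ then satisfies the hypothesis of Lemma~\ref{lem:count}. So each point of $I$ lies in at most $N$ of the intervals $J_H$. As their centers are in $I$, the same holds for each point of $\R$. Such a family of intervals splits into $N$ classes of pairwise disjoint intervals. For a finite family this follows by coloring from left to right, and in general it follows by compactness.

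Let $\psi_i$ and $\widetilde\psi_i$ be the sums of $\psi_H$ and $\widetilde\psi_H$ over the $i$th class. They converge in $C^r$, since $\sum\delta_H<\infty$ in each class. The required function is
\[
\psi=\max\bigl(\psi_0,\ \min(\psi_1,\widetilde\psi_1),\ \dots,\ \min(\psi_N,\widetilde\psi_N)\bigr).\qedhere
\]
\end{proof}

\section{The plane}

By the distributive laws, the max--min functions of class $C^r$ are closed under linear combinations, $\max$, and $\min$.

\begin{proposition}\label{prop:plane}
Let $d_1,\dots,d_m$ be $C^\infty$ functions near $0\in\R^2$ with nonzero Taylor series, and let $\mu=\min_jd_j$. Suppose that $\Omega=\{\mu>0\}$ is the disjoint union of open sets $\Omega^+$ and $\Omega^-$. Then for every finite $r$, the function $\mu\,1_{\Omega^+}$ is a max--min function of class $C^r$ near $0$.
\end{proposition}
\begin{proof}
It suffices to find a max--min function $\Theta$ of class $C^r$ such that, near $0$,
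\begin{equation}\label{eq:Theta}
\Theta\ge\mu\ \text{ on }\Omega^+,\qquad \Theta\le0\ \text{ on }\Omega^- ,
\end{equation}
for then $\mu\,1_{\Omega^+}=\max(0,\min(\mu,\Theta))$.

Choose linear coordinates $(y,z)$ in which each $d_j(0,z)$ has a nonzero Taylor series. By the Malgrange preparation theorem \cite{Malgrange}, each $d_j$ is a nonvanishing smooth function times a monic polynomial in $z$ whose coefficients are $C^\infty$ functions of $y$. This holds on a square $I\times I$ centered at $0$, where $I$ is compact of length at most $1/4$. Dividing the $d_j$ by positive functions leaves $\Omega$ unchanged and changes $\mu$ on $\Omega$ by a bounded factor. So we may assume that each $d_j$ is a polynomial in $z$ with leading coefficient $\pm1$. Let $\mathcal Q$ be the finite set of all functions $\pm\partial_z^id_j-2d_j$.

We first prove a quantitative form of Thom's lemma. Suppose that a vertical segment has its endpoints in $\Omega$ but is not contained in $\Omega$. We claim that the endpoints can be labeled $p_1,p_2$ so that
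\begin{equation}\label{eq:thom}
Q(p_1)\ge2\mu(p_1),\qquad Q(p_2)\le-2\mu(p_2)\qquad\text{for some }Q\in\mathcal Q .
\end{equation}
Indeed, some $d=d_j$ has a zero on the segment. Let $i\ge0$ be least such that $\partial_z^{i+1}d$ has none, and let $M_l$ be the maximum of $|\partial_z^ld|$ on the segment. Then $\partial_z^id$ is monotone and has a zero. Since $d$ is positive at both ends, $i\ge1$. Each of $d,\dots,\partial_z^{i}d$ has a zero, so $M_l\le M_{l+1}/4$ for $l\le i$, and $M_i\ge4M_0$. For a suitable sign and labeling, $\pm\partial_z^id$ equals $M_i$ at $p_1$ and is nonpositive at $p_2$. Thus $Q=\pm\partial_z^id-2d$ satisfies \eqref{eq:thom}.

Now consider the finitely many functions
\[
\Phi=\min\Bigl(\mu,\ \min_{Q\in\mathcal Q}\phi_Q\Bigr),\qquad \phi_Q\in\{Q,\ -Q,\ 2\mu-|Q|\}.
\]
They are max--min functions of class $C^\infty$. Since $\max(Q,-Q,2\mu-|Q|)\ge\mu$, at every point some $\Phi$ equals $\mu$. None of the three choices for $\phi_Q$ is positive at both points in \eqref{eq:thom}. So if $\Phi>0$ at two points of a vertical line, the segment between them lies in $\Omega$. Consequently the open sets
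\[
Y_\Phi^\pm=\{y\in\operatorname{int}I:\ \Phi(y,z)>0\text{ for some }z\in I\text{ with }(y,z)\in\Omega^\pm\}
\]
are disjoint. Their union is $\{h_\Phi>0\}$, where
\[
h_\Phi(y)=\min\Bigl(C\dist(y,\partial I),\ \max_{z\in I}\max(\Phi(y,z),0)\Bigr).
\]
Here we take $C>0$ so large that $h_\Phi(y)\ge\Phi(y,z)$ for all $y$ near $0$ and all $z\in I$.

Let $a(y)$ be the vector consisting of $y$ and the coefficients of $d_1,\dots,d_m$. Then $h_\Phi$ is a nonnegative semialgebraic Lipschitz function of $a(y)$. Lemma~\ref{lem:line} gives $\psi_\Phi$ with $\psi_\Phi\ge h_\Phi$ on $Y_\Phi^+$ and $\psi_\Phi\le0$ on $Y_\Phi^-$. Put
\[
\Theta(y,z)=\max_\Phi\min\bigl(\Phi(y,z),\psi_\Phi(y)\bigr).
\]
At a point of $\Omega^+$ near $0$, any $\Phi$ that equals $\mu$ there has $y\in Y_\Phi^+$, so $\Theta\ge\mu$. At a point of $\Omega^-$ near $0$, each $\Phi$ either is nonpositive or has $y\in Y_\Phi^-$, so $\Theta\le0$. This is \eqref{eq:Theta}.
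\end{proof}

\begin{theorem}[The dimension threshold]\label{thm:plane}
If $n\le2$, then every piecewise smooth function of finite order on $\R^n$ is, near $0$ and for every finite $r$, a max--min function of class $C^r$. If $n\ge3$, this is false.
\end{theorem}
\begin{proof}
The second statement is Theorem~\ref{thm:space}. For the first we may take $n=2$, since $n=1$ follows by adding a dummy variable. Let $f$ be as in \eqref{eq:selection}, where the $f_i$ have distinct Taylor series. For each nonempty proper subset $S$ of $\{1,\dots,m\}$, put
\[
\mu_S=\min_{i\in S,\ j\notin S}(f_i-f_j).
\]
The set $\{\mu_S>0\}$ is the disjoint union of the part $\Omega_S^+$ where $f=f_i$ for some $i\in S$ and the part $\Omega_S^-$ where $f=f_j$ for some $j\notin S$. Both parts are relatively closed, hence open. We claim that
\[
f=\min_if_i+\sum_S\mu_S\,1_{\Omega_S^+}.
\]
Indeed, let $v_0<\dots<v_l$ be the distinct values of the $f_i$ at a point $p$. The sets $S$ with $\mu_S(p)>0$ are exactly $S=\{i:f_i(p)\ge v_k\}$ for $1\le k\le l$. For such $S$ we have $\mu_S(p)=v_k-v_{k-1}$, and $p\in\Omega_S^+$ if and only if $v_k\le f(p)$. So the sum telescopes. Now apply Proposition~\ref{prop:plane} to each term.
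\end{proof}

\section{Use of artificial intelligence}

The arguments and the text of this article were produced by a language model, Claude. They have not been formalized or checked by computer algebra.

\section{Insight in algorithmic differentiation}\label{sec:insight}

The open set $W$ in \eqref{eq:f} is the positivity set of a $C^\infty$ function. So $f$ is evaluated by a program with three inputs, smooth elementary functions, $\max$, $\min$, and one branch statement, and its output is continuous. Theorem~\ref{thm:space} says that this branch cannot be traded for absolute values, whatever smooth elementary functions are added. Thus for every $n\ge3$,
\[
\{\text{abs-smooth functions of class }C^\infty\}\quad\subsetneq\quad\{\text{piecewise smooth functions}\}.
\]

Several questions are not decided here. In the plane, we do not treat selections whose pieces share a Taylor series, nor the case $r=\infty$. In dimension three, we do not claim that the order $14$ is optimal. Finally, the pieces of $f$ are not analytic, so Theorem~\ref{thm:space} does not decide the Pierce--Birkhoff conjecture for polynomials in three variables.

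\end{document}
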